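\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{result}{Result}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\noindent{\large\bf Finite-range models solvable through the empty interval
method: exact conditions and long-time behavior}

\vskip 2cm

\begin{abstract}
\noindent The empty interval method is examined for one species of particles on
a one-dimensional lattice, with arbitrary reactions among $k$ consecutive sites.
For translation-invariant states, conditions on the rates are found which are
necessary, sufficient, and linearly independent. Every model that meets them is
reduced to a Markov chain on the positive integers, and this gives the long-time
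behavior of the whole class. There are four regimes, decided by what an empty
region and an isolated particle can do. In the critical regime the $t^{-1/2}$
term of the density is computed exactly. Unless short spacings can be trapped,
its amplitude is universal, and the rescaled particle positions converge to the
Pfaffian point process of coalescing Brownian motions. Three-site models are
treated as an illustration.
\end{abstract}
\begin{center}{\bf PACS numbers:} 05.40.-a, 02.50.Ga\end{center}
\end{titlepage}

\section{Introduction}
Few many-particle systems out of equilibrium can be treated exactly, and most of
those are one-dimensional. Success usually depends on finding a family of
observables whose evolution involves no other observables. In the empty interval
method (EIM) the family consists of the probabilities $E_n(t)$ of finding no
particle on $n$ adjacent sites.

The method is best known for solving diffusion-limited coalescence
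\cite{BDb,bA}. The nearest-neighbor models to which it applies were listed in
\cite{AKA}, and their relaxation was studied in \cite{AKA,AK05}, the second paper
allowing creation from empty sites. Using several intervals at once, coalescing
particles were shown to form Pfaffian point processes \cite{TZ,GPTZ,Sn}. These
formulas rest on the fact that particles cannot pass each other without meeting.
For independent coalescing walkers with longer jumps, the scaling limit was found
by other means in \cite{NRS}.

Less is known when more than two sites interact. Henkel and Hinrichsen \cite{HH}
solved coalescence with the extra reaction
$\bullet\circ\bullet\to\bullet\bullet\bullet$. A scaling argument and simulations
led them to conclude that this reaction does not affect the asymptotic density.
Khorrami, Aghamohammadi and Alimohammadi \cite{KAA} gave sufficient conditions
for $k$-site models without creation, in translation-invariant states. Their
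method of solution ends in a determinant equation for the relaxation rates, which
is not solved in general. Aghamohammadi and Khorrami \cite{AK04} then obtained
necessary and sufficient conditions, also for several species, for the stronger
property that the equations close for each position of the interval separately.
For $k>2$ these papers work out the dynamics only in particular examples.

The present article completes the program of \cite{KAA} in two respects. First,
the exact conditions for translation-invariant states are found, on the infinite
lattice and on large rings, together with the number of independent ones. They
admit models outside the class of \cite{KAA} for $k\geq3$, and outside that of
\cite{AK04} for $k\geq4$. Second, the long-time behavior on the infinite lattice
is determined for \emph{every} solvable model, including those of
\cite{HH,KAA} and the ordinary single-species EIM models of \cite{AK04}. The key
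fact is that the closed equations, whose coefficients have no definite sign,
always become the master equation of a Markov chain after a change of variables.
The last section applies the results to three-site interactions. Several species
and the generalized method of \cite{AK04} are not considered.

\section{Conditions for solvability through the empty interval method}
The lattice is either $\mathbb Z$ or a ring of $N$ sites. Each site is empty
($\circ$) or occupied ($\bullet$). A \emph{window} $W$ is a set of $k\geq2$
consecutive sites. In every window the state $\mathbf a$ turns into $\mathbf b$
at rate $\lambda_{\mathbf a}^{\mathbf b}\geq0$, and $\mathbf 0$ is the empty
state. The generator, acting on observables, is $\cL=\sum_W\cL_W$. The indicator
that a set $I$ is empty is written $v_I$.

Call a model \emph{solvable} if any two translation-invariant states which have
the same $E_n$ for all $n$ also have the same $\dd E_n/\dd t$ for all $n$. This
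is the weakest form of closure, as not even linearity is assumed.

A \emph{spacing} is the distance from a particle to the next one. Let $\rho_m$
be the number of spacings of length $m$ per site, let $\rho=\sum_m\rho_m$ be the
particle density, and put $\av\phi:=\sum_m\rho_m\phi(m)$. Counting the positions
of the last particle in an interval gives
\begin{equation}\label{Erho}
E_n=1-\sum_m\min(m,n)\,\rho_m .
\end{equation}
Second differences invert this relation, so the $E_n$ and the $\rho_m$ carry the
same information.

A creation process $\mathbf0\to\mathbf b$ contributes
$-\lambda_{\mathbf0}^{\mathbf b}v_{I\cup W}$ to $\cL v_I$ for each window in
which it puts a particle into the interval $I$. Since $I\cup W$ is then an
interval, creation never affects solvability. It is switched off until section 3.

\subsection{The case of an isolated cluster}
A \emph{cluster} $\omega$ is a finite nonempty set of particles on an otherwise
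empty $\mathbb Z$. Its end particles are at $l$ and $r$, and its \emph{span} is
$s=r-l$. Removing the left end, the right end, or both gives $\omega^l$,
$\omega^r$, $\omega^{lr}$. For a function $\phi$ of the length, $S_\phi(\omega)$
is the sum of $\phi$ over the spacings inside $\omega$. Define
\begin{align}
J_\phi&:=\cL S_\phi,\qquad
\Delta f(\omega):=f(\omega)-f(\omega^l)-f(\omega^r)+f(\omega^{lr}),\nonumber\\
\Gamma_F(\omega)&:=\sum_{\omega\to\omega'}(\text{rate})\,
\big[F(r'-l')-F(r'-l)-F(r-l')+F(r-l)\big],\label{Gamma}
\end{align}
where $F$ is any function on $\mathbb Z$. Four conditions will be needed. The
first keeps clusters nonempty and is assumed in the other three.
\begin{itemize}
\item[(A)] $\lambda_{\mathbf a}^{\mathbf0}=0$ for every $\mathbf a\neq\mathbf0$.
\item[(B)] The total rates $L_j(\omega)$ and $R_j(\omega)$ at which $l$ and $r$,
respectively, change by $j\neq0$ do not depend on $\omega$.
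\item[(C)] $\Delta J_\phi(\omega)=0$ for all $\phi$ and all clusters of three or
more particles.
\item[(D)] For every $F$, $\Gamma_F(\omega)$ depends on $\omega$ only through its
span.
\end{itemize}

These reduce to finitely many equations. Put the ends of $\omega$ at $0$ and
$s$. A window that does not contain $\omega$ lies either entirely to the left of
$s$ or entirely to the right of $0$.

Windows of the first kind contribute equally to $L_j(\omega)$ and
$L_j(\omega^r)$, and those of the second kind contribute to neither. So (B) is
equivalent to
\begin{equation}\label{B}
L_j(\omega)=L_j(\omega^r),\qquad R_j(\omega)=R_j(\omega^l),
\qquad 1\leq s\leq k-1,
\end{equation}
where only windows containing $\omega$ need be counted. These windows cover the
sites $s-k+1,\dots,k-1$, so each of the two equations is needed for $2k-2-s$
values of $j$.

Next assume (B), and extend $\phi$ by zero to nonpositive arguments. With $s$
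held fixed, regard $f_1=\phi(s-r)$ and $f_2=\phi(l)$ as functions of a cluster,
and set
\[
B_W:=\cL_Wf_1(\omega^r)-\cL_Wf_1(\omega^{lr})
+\cL_Wf_2(\omega^l)-\cL_Wf_2(\omega^{lr}).
\]
By (B), $\sum_WB_W=0$. Suppose $W$ lies to the left of $s$. Adding a particle at
$s$ adds $f_1$ to $S_\phi$, so $\Delta(\cL_WS_\phi)(\omega)$ equals the first two
terms of $B_W$, while the last two cancel. The mirror argument applies to the
right of $0$. Therefore
\begin{equation}\label{red}
\Delta J_\phi(\omega)=\sum_{W\supset\omega}
\big[\Delta(\cL_WS_\phi)(\omega)-B_W\big].
\end{equation}
The sum is empty for $s\geq k$, and otherwise involves only
$\phi(1),\dots,\phi(k-1)$. For $\phi(n)=n$ one has $S_\phi=r-l$, so $J_\phi$ is
constant and $\Delta J_\phi=0$. Hence, with $\delta_n$ the indicator of $n$, (C)
is equivalent to
\begin{equation}\label{C}
\sum_{W\supset\omega}\big[\Delta(\cL_WS_\phi)(\omega)-B_W\big]=0,
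\qquad\phi=\delta_2,\dots,\delta_{k-1},
\end{equation}
for the $2^{k-1}-k$ clusters with at least three particles and $s\leq k-1$.

Finally, a term of \eqref{Gamma} vanishes unless both ends move, which requires
$W\supset\omega$. So $\Gamma_F=0$ if $s\geq k$, or if $F=\delta_n$ with
$n\geq k$. Also $\Gamma_F=0$ for affine $F$. The identity
\[
\cL F(r-l)=\Gamma_F+\sum_jR_j[F(s+j)-F(s)]+\sum_jL_j[F(s-j)-F(s)]
\]
shows that (D) follows from (B) when $F=\delta_n$ with $n<0$, since the left side
is then zero. It also shows what (D) means: the span of a cluster is a Markov
chain. Thus (D) is equivalent to
\begin{equation}\label{D}
\Gamma_F(\omega)=\Gamma_F(\{0,s\}),\qquad F=\delta_2,\dots,\delta_{k-1},
\end{equation}
for the same $2^{k-1}-k$ clusters.

The number of equations in \eqref{B} and \eqref{C} is
\begin{align}\label{count}
C_k&=2\sum_{s=1}^{k-1}2^{s-1}(2k-2-s)+(k-2)(2^{k-1}-k)\nonumber\\
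&=(3k-2)2^{k-1}-k^2-2k+2 .
\end{align}
With \eqref{D} it becomes
\begin{equation}\label{countring}
C_k'=2(k-1)(2^k-k-1).
\end{equation}

These equations are linearly independent. Suppose that a nontrivial combination
of them vanishes identically. Among the clusters whose equations occur in it,
choose one, $\omega$, with the most particles. The rates out of $\omega$ appear
only in its own equations. The coefficient of the rate $\omega\to\omega'$ is
$f(\omega')-f(\omega)$, where
\[
f(\omega')=\alpha(l')+\alpha'(r')+S_\gamma(\omega')+F(r'-l')-F(r')-F(s-l').
\]
Here $\alpha,\alpha',\gamma,F$ are the multipliers, with
$\alpha(0)=\alpha'(s)=0$, and with $\gamma$ and $F$ supported in
$\{2,\dots,k-1\}$. So $f$ is constant on the clusters that fit into a window
together with $\omega$. Comparing a pair with the full block having the same ends
gives $\gamma=0$. What remains is a function of $l'$, plus a function of $r'$,
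plus $F(r'-l')$. Single particles and adjacent pairs show that the first two
functions are constant. Then $F=0$, and so $\alpha=\alpha'=0$, a contradiction.

\subsection{The case of the infinite lattice}
Consider necessity first. Denote by $(\omega_1,G_1,\omega_2,G_2,\dots)$ the
periodic configuration in which clusters $\omega_i$ alternate with spacings
$G_i$, averaged over translations. Take clusters of span at most $k-1$, and take
$G=3k$ and $G',G''\geq9k$. No window meets two clusters, and a single transition
leaves the spacings inside a cluster shorter than $2k$. In each comparison below
the two states have the same $\rho_m$. For a solvable model they must then have
the same $\dd\rho_m/\dd t$.

If a cluster $\omega$ can disappear in one transition, compare
\[
(\omega,G,\omega,G,\omega,G',\omega,G'')\quad\text{and}\quad
(\omega,G,\omega,G',\omega,G,\omega,G'').
\]
Spacings of length $2G+s$ are produced in the first state and not in the second.
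This proves (A). Now compare
\[
(\omega,G,\bullet,G',\bullet,G'')\quad\text{and}\quad
(\bullet,G,\bullet,G',\omega,G'').
\]
The length $G-j$ is produced at rates $R_j(\omega)+L_{-j}(\bullet)$ and
$R_j(\bullet)+L_{-j}(\bullet)$ per period. Together with its mirror image, this
proves (B). Lastly, compare
\[
(\omega,G,\omega^{lr},G')\quad\text{and}\quad(\omega^l,G,\omega^r,G').
\]
For $\phi$ supported below $k$, the rates of change of $\av\phi$ differ by
$\Delta J_\phi(\omega)$ per period. This proves (C).

For sufficiency, assume (A)--(C) and define
\begin{equation}\label{M0}
(M_0\phi)(m):=J_\phi(\{0,m\})-J_\phi(\bullet).
\end{equation}
Induction on the number of particles, using (C), gives
\begin{equation}\label{add}
J_\phi(\omega)=J_\phi(\bullet)+S_{M_0\phi}(\omega)
\end{equation}
for every cluster. For $m\geq k$ no window holds both particles of the pair, so
\begin{equation}\label{bulk}
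(M_0\phi)(m)=\sum_{0<|j|<k}c_j[\phi(m+j)-\phi(m)]+\sum_{n<k}w_n\phi(n).
\end{equation}
Here $c_j:=L_j+R_{-j}\geq0$, and $w_n:=J_{\delta_n}(\bullet)\geq0$ is the rate at
which an isolated particle produces spacings of length $n$.

Let $\phi$ be constant for large arguments, with value $\phi(\infty)$. Then
$\psi=M_0\phi$ is of the same kind, and $\psi(\infty)=J_\phi(\bullet)$. Let
$f_\phi$ be zero if site $0$ is empty, and otherwise be $\phi$ of the distance to
the next particle on the right. This is a local function, and its mean is
$\av\phi$. Its translates add up to $S_\phi+\phi(\infty)$ on a cluster. By
\eqref{add}, the translates of the local function $u=\cL f_\phi-f_\psi$ add up to
zero on every finite configuration, and $u$ vanishes on the empty one.

Now draw a configuration from any translation-invariant state, and delete the
particles outside a box of $\ell$ sites. Apart from a bounded number near the two
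ends, the translates of $u$ are unchanged inside the box and zero outside it.
Averaging gives $\ell\,\Ex u=O(1)$, so $\Ex u=0$. That is,
\begin{equation}\label{closed}
\frac{\dd}{\dd t}\av\phi=\av{M_0\phi}.
\end{equation}
With $\phi(m)=\min(m,n)$, this is a closed linear equation for $E_n$.

\subsection{The case of the ring}
The configurations used above to prove necessity can be given any period
$N\geq28k$, by adjusting $G'$ and $G''$. So (A)--(C) are necessary on such a
ring too. Assume them, let $N\geq2k-1$, and repeat a configuration of the ring
periodically on $\mathbb Z$.

A transition changes the spacings in the same way in both pictures, unless its
window contains all the particles of the ring. In that event the particles form
a cluster $\omega$. On the ring its outer spacing $N-s$ becomes $N-(r'-l')$. On
$\mathbb Z$ two outer spacings change, to $N-(r-l')$ and $N-(r'-l)$. Using
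\eqref{closed} for the periodic state, one finds for a ring with spacings $g_i$
\begin{equation}\label{ring}
\cL\sum_i\phi(g_i)=\sum_i(M_0\phi)(g_i)+\Gamma_F(\omega),\qquad F(x)=\phi(N-x).
\end{equation}
The last term is present only if some $g_i$ is at least $N-k+1$, and there is at
most one such spacing. Under (D) this term is a function of that spacing alone,
and the equations close.

Conversely, let $\pi=\{0,s\}$ be the pair with the same span as $\omega$. Mix
with equal weights the ring containing only $\omega$ and the ring
$(\pi,G,\bullet,G')$. Interchanging $\omega$ and $\pi$ gives a second mixture with
the same $\rho_m$. By \eqref{ring}, solvability requires
$\Gamma_F(\omega)=\Gamma_F(\pi)$, which is (D).

It remains to check that nonnegativity of the rates forces no further equalities.
Take $\lambda_{\mathbf a}^{\mathbf b}=1$ for all distinct nonempty $\mathbf a$ and
$\mathbf b$. Then
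\[
\cL_Wv_I=(1-v_W)\big[(2^{|W\setminus I|}-1)\,v_{I\setminus W}-(2^k-1)\,v_I\big].
\]
This vanishes if $W\subset I$ or $W\cap I=\emptyset$, and otherwise involves only
intervals. So there is a solvable model in which all the rates allowed by (A) are
positive, creation being free. In summary:

\begin{result}
A $k$-site model is solvable on $\mathbb Z$ if and only if {\rm(A)--(C)} hold. On
a ring with $N\geq28k$ it is solvable if and only if {\rm(A)--(D)} hold, and these
conditions suffice already for $N\geq2k-1$. The creation rates are arbitrary.
Besides {\rm(A)}, there are exactly $C_k$ independent linear conditions on
$\mathbb Z$, namely \eqref{B} and \eqref{C}, and $C_k'$ on the ring, where
\eqref{D} is added. The solvable rates form convex cones of dimensions
$(2^k-1)^2-C_k$ and $(2^k-1)^2-C_k'$.
\end{result}

For $k\geq4$ this class is strictly larger than that of \cite{AK04}. The reaction
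$\bullet\bullet\circ\,\bullet\to\bullet\circ\bullet\,\bullet$ only interchanges two
spacings, so it can be added to any solvable model. Its contribution to $\cL v_0$
is
\[
(1-v_{-1})(1-v_0)v_1(1-v_2)-(1-v_{-2})(1-v_{-1})v_0(1-v_1).
\]
This contains $v_{-2}v_0-v_{-1}v_1$, which disappears only on averaging over
translations.

\section{General solution and its long-time behavior}
From now on the model is solvable, the lattice is $\mathbb Z$, and creation is
allowed, with total rate $\beta:=\sum_{\mathbf b}\lambda_{\mathbf0}^{\mathbf b}$.
The initial state is any translation-invariant state that gives no weight to the
empty lattice, so that $\lim_nE_n(0)=0$.

This property persists. By (A), an interval of length $n\geq k$ can be emptied
only by a window that sticks out of it. Hence
$\dd E_n/\dd t\leq\text{const}\,(E_{n-k+1}-E_n)$. Integrating and letting
$n\to\infty$ gives $\lim_nE_n(t)=0$. By \eqref{Erho}, this means
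$\sum_mm\rho_m(t)=1$.

Every empty window therefore lies inside a finite spacing. If the end particles
of $\mathbf b$ are at positions $1\leq l_{\mathbf b}\leq r_{\mathbf b}\leq k$ of
the window, creation adds to $M_0$ the operator
\begin{equation}\label{M1}
(M_1\phi)(m)=\sum_{\mathbf b}\lambda_{\mathbf0}^{\mathbf b}\sum_{x=0}^{m-k-1}
\big[\phi(x+l_{\mathbf b})+S_\phi(\mathbf b)+\phi(m-x-r_{\mathbf b})-\phi(m)\big].
\end{equation}
Write $M=M_0+M_1$ and $(M\phi)(m)=\sum_nM(m,n)\phi(n)$. Then
\begin{equation}\label{rhoeq}
\frac{\dd\rho_n}{\dd t}=\sum_m\rho_mM(m,n).
\end{equation}

The matrix $M$ has three properties. First, $M(m,n)=0$ for $n\geq m+k$, by its
definition. Second, $\sum_nM(m,n)\,n=0$. For $M_1$ this is evident, and for $M_0$
it holds because $J_\phi$ is constant when $\phi(n)=n$. Third, $M(m,n)\geq0$ for
$n\neq m$. To see this, start from the periodic state with all spacings equal to
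$m$. There $\rho_n(0)=0$, so its derivative $M(m,n)/m$ cannot be negative.

Consequently
\begin{equation}\label{q}
q(m,n):=\frac nm\,M(m,n)
\end{equation}
is the rate matrix of a Markov chain $X_t$ on $\{1,2,\dots\}$. Weighting pieces
by their length in this way is a familiar device in fragmentation theory
\cite{Be}. By \eqref{bulk} and \eqref{M1}, the upward jumps have bounded size and
rate, so the chain does not explode. By \eqref{rhoeq}, the numbers $n\rho_n(t)$
are a nonnegative solution of its forward equations. Any such solution dominates
the law of the chain with the same initial data \cite{An}. Both have total mass
one, so they are equal.

\begin{result}
For every solvable model, let $X_t$ be the chain with rates \eqref{q} and initial
law $P(X_0=m)=m\rho_m(0)$. Then
\begin{equation}\label{sol}
\av\phi_t=\Ex\,\frac{\phi(X_t)}{X_t},\qquad
E_n(t)=\Ex\max\Big(1-\frac n{X_t},0\Big),\qquad
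\rho(t)=\Ex\,\frac1{X_t}.
\end{equation}
\end{result}
Only the rates out of windows with at most two particles enter this solution.
Below, $P_m$ and $\Ex_m$ refer to the chain started at $m$.

\subsection{The case of creation or branching}
Suppose a positive function $V$ tends to infinity and satisfies
$qV\leq C-\gamma V$, with $\gamma>0$. For an irreducible nonexplosive chain, the
law of $X_t$ started at $m$ then approaches a stationary probability law, with
total variation error at most
\begin{equation}\label{drift}
\text{const}\;V(m)\,e^{-\epsilon t}
\end{equation}
for some $\epsilon>0$ \cite{MT}.

The same bound holds without irreducibility, though the limit may then depend on
$m$. Indeed, $e^{\gamma t/2}V(X_t)$ is a supermartingale outside the finite set
$K=\{V\leq2C/\gamma\}$. So the time to reach $K$ has an exponential moment
bounded by $\text{const}\,V(m)$. Observed at its visits to $K$, the chain is a
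finite chain, and it hits a recurrent state after a number of visits with a
geometric tail. The time to hit a recurrent state of $K$ thus also has an
exponential moment bounded by $\text{const}\,V(m)$. The quoted theorem applies in
each of the finitely many recurrent classes.

Let $\beta>0$ and $V(m)=m$. From \eqref{bulk} and \eqref{M1},
$qV(m)=-\beta m^2/3+O(m)$. So $qV\leq C-\gamma V^2$ for suitable constants, and
$\dd(\Ex X_t)/\dd t\leq C-\gamma(\Ex X_t)^2$. It follows that $\Ex_mX_1$ is
bounded uniformly in $m$. Applying \eqref{drift} from time $1$ gives
\begin{equation}\label{creation}
|E_n(t)-E_n(\infty)|\leq\text{const}\;e^{-\epsilon t},
\end{equation}
uniformly in $n$ and in the initial state.

Now let $\beta=0$, and suppose that an isolated particle can branch, so that some
$w_n>0$. The second property of $M$ gives $\sum_jjc_j=-\sum_nnw_n<0$. Hence
$\gamma:=-\sum_jc_j(z^j-1)$ is positive for $z$ slightly above $1$. For
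$V(m)=z^m/m$, equation \eqref{bulk} gives $qV\leq C-\gamma V$. Use \eqref{drift}
for $X_0\leq at$, with $a>0$ so small that $z^a<e^{\epsilon/2}$. This gives
\begin{equation}\label{branching}
|E_n(t)-E_n(\infty)|\leq\text{const}\;e^{-\epsilon t/2}+\sum_{m>at}m\rho_m(0).
\end{equation}
In both cases the limit of $X_t$ is a probability law on the positive integers,
so $\rho(\infty)>0$.

\subsection{The case of an immobile particle}
Let $\beta=0$, and suppose that an isolated particle can neither branch nor move.
Then $c_j=w_n=0$, and all states $m\geq k$ are absorbing. By (B) the ends of a
pair cannot move either, so $M(m,n)=0$ for $n>m$. In particular $m=1$ is
absorbing. The equations \eqref{rhoeq} reduce to a finite triangular system. Each
$E_n(t)$ is therefore a constant plus polynomials times the exponentials
$e^{M(m,m)t}$, with $2\leq m\leq k-1$ and $M(m,m)<0$.

\subsection{The case of a hopping particle}
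In the remaining case $\beta=0$ and all $w_n$ vanish, while an isolated particle
hops by $j$ at rates $p_j=L_j=R_j$, not all zero. Its diffusion constant is
$D=\frac12\sum_jj^2p_j$. Now $c_j=p_j+p_{-j}$ is symmetric,
$\sum_jj^2c_j=4D$, and $M$ is a bounded operator on bounded sequences.

By \eqref{bulk}, $1/X_t$ is a martingale as long as $X_t\geq k$. Thus
\begin{equation}\label{hit}
P_m(X_t\leq R\text{ for some }t)\leq R/m,\qquad R\geq k-1 .
\end{equation}
From any $m\geq k$ the chain can climb arbitrarily high, so all such states are
transient. The set $\cC$ of recurrent states is the union of the closed classes
contained in $\{1,\dots,k-1\}$. These are the \emph{trapped} spacings. The set
$\cC$ is empty exactly when every $m<k$ is connected to some state $\geq k$ by a
path of positive entries of $M$, which is a finite check. Let $T$ be the
complement of $\cC$. The chain either ends in $\cC$ or escapes to infinity. If it
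escapes, its residue modulo $d:=\gcd\{j:c_j>0\}$ is eventually constant.

Call $g$ \emph{regular} if it is bounded and $Mg$ has finite support. For large
$m$ a regular $g$ solves $\sum_jc_j[g(m+j)-g(m)]=0$. The characteristic roots of
modulus one are the $d$th roots of unity, so $g$ is a $d$-periodic function plus
a term tending to zero. One can therefore define
\begin{equation}\label{theta}
\theta(g):=\Ex\Big[\lim_{t\to\infty}g(X_t)\,;\ X\text{ escapes}\Big].
\end{equation}
The main step is to show that
\begin{equation}\label{key}
\av g_t=\frac{\theta(g)+o(1)}{\sqrt{2\pi Dt}}
\qquad\text{for regular $g$ vanishing on $\cC$.}
\end{equation}

Let $[g]_\sigma:=\int_0^\infty e^{-\sigma t}\av g_t\,\dd t$. For bounded $\psi$,
equation \eqref{rhoeq} gives
\begin{equation}\label{laplace}
[(\sigma-M)\psi]_\sigma=\av\psi_0 .
\end{equation}
By transience, $[\delta_n]_\sigma$ stays bounded as $\sigma\to0$ for each
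$n\in T$. Let $\chi$ be $d$-periodic, and put
\[
H(m):=m\,\Ex_m\big[\lim_t\chi(X_t)\,;\ X\text{ escapes}\big],\qquad
U(m):=m\chi(m)-H(m).
\]
Then $MH=0$ and $H=0$ on $\cC$, and $U$ is bounded by \eqref{hit}. Define
$\kappa>0$ by
\[
\sigma=\sum_jc_j(\cosh\kappa j-1)=2D\kappa^2+O(\kappa^4).
\]
In \eqref{laplace} take $\psi=0$ on $\cC$, and on $T$ take
\[
\psi(m)=\chi(m)(1-e^{-\kappa m})-\kappa U(m).
\]
For $m\geq2k-1$, equation \eqref{bulk} gives exactly
$(\sigma-M)\psi=\sigma\chi-\sigma\kappa U$. At each fixed $m$ one has
$\psi=\kappa H+O(\kappa^2)$, so $(\sigma-M)\psi=O(\sigma)$ at the finitely many
other points. On the closed set $\cC$ it is zero. Finally
$|\psi(m)|\leq\text{const}\,\kappa m$, so dominated convergence gives
$\av\psi_0/\kappa\to\av H_0=\theta(\chi)$. Equation \eqref{laplace} thus reads
\[
\sigma[\chi1_T]_\sigma+O(\sigma\kappa)\,[1_T]_\sigma+O(\sigma)
=\kappa\big(\theta(\chi)+o(1)\big).
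\]
The choice $\chi=1$ shows that $[1_T]_\sigma=O(1/\kappa)$, so the second term is
$O(\sigma)$. A function supported in $T$ and tending to zero has transform
$o(1/\kappa)$. Hence, for regular $g$ vanishing on $\cC$,
\begin{equation}\label{lapg}
[g]_\sigma=\frac{\theta(g)+o(1)}{\sqrt{2D\sigma}} .
\end{equation}

To return to real time, use Karamata's theorem in its monotone form \cite{BGT}.
It states that a nonnegative nonincreasing function with Laplace transform
$(A+o(1))\sigma^{-1/2}$, $A\geq0$, equals $(A+o(1))(\pi t)^{-1/2}$. For $n\in T$
let
\[
g_n(m):=\frac mn\int_0^\infty P_m(X_t=n)\,\dd t .
\]
This function is bounded by \eqref{hit}, vanishes on $\cC$, and satisfies
$Mg_n=-\delta_n$. Moreover $\av{g_n}_t=\int_t^\infty\rho_n(t')\,\dd t'$ is
nonincreasing. So \eqref{lapg} implies \eqref{key} for $g_n$. For a general
regular $g$ vanishing on $\cC$, one has $\Ex_m[g(X_t)/X_t]\to0$. Integrating the
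time derivative of this mean gives the finite expansion $g=-\sum_n(Mg)(n)\,g_n$.
This proves \eqref{key}. The choice $g=\delta_n$ shows in particular that
$\rho_n(t)=o(t^{-1/2})$ for $n\in T$.

Now let $\phi$ be any function that is constant for large arguments, and set
\begin{equation}\label{Phi}
\Phi(m):=m\lim_{t\to\infty}\Ex_m\frac{\phi(X_t)}{X_t}.
\end{equation}
Then $\Phi$ is bounded by \eqref{hit}, and $M\Phi=0$, so $\av\Phi_t$ is conserved.
Split $\phi-\Phi=g+h$, with $g$ supported in $T$ and $h$ in $\cC$. Equation
\eqref{key} applies to $g$. For $m\in\cC$ the mean $\Ex_m[h(X_t)/X_t]$ tends to
zero, and it does so exponentially because $\cC$ is finite. Probability enters
$\cC$ at a rate that is a finite combination of the $\rho_n$ with $n\in T$, and
so is $o(t^{-1/2})$. Convolving the two gives $\av h_t=o(t^{-1/2})$. Altogether,
\begin{equation}\label{hopping}
\av\phi_t=\av\Phi_0+\frac{\theta(\phi-\Phi)+o(1)}{\sqrt{2\pi Dt}} .
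\end{equation}
The density corresponds to $\phi=1$, and $1-E_n$ to $\phi(m)=\min(m,n)$. If $\cC$
is empty, then $\Phi=0$ and escape is certain. The cases can now be collected.

\begin{result}
In every solvable model on $\mathbb Z$ all the $E_n(t)$ converge, and exactly one
of the following holds.
\begin{enumerate}
\item Particles are created in empty windows. Then $\rho(\infty)>0$, and the
relaxation is uniformly exponential, as in \eqref{creation}.
\item There is no creation, but an isolated particle branches. Then
$\rho(\infty)>0$, and the relaxation obeys \eqref{branching}.
\item There is no creation, and an isolated particle is immobile. Then the $E_n$
have at most $k-2$ relaxation times.
\item There is no creation, and an isolated particle hops without branching. Then
\eqref{hopping} holds. If no spacing is trapped, then
\begin{equation}\label{univ}
\rho(t)\sim\frac1{\sqrt{2\pi Dt}},\qquad 1-E_n(t)\sim\frac n{\sqrt{2\pi Dt}},
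\end{equation}
whatever the initial state and the other rates may be.
\end{enumerate}
\end{result}
In particular, no solvable model has an absorbing phase that survives a positive
branching rate of isolated particles.

\subsection{The case of several intervals}
Stay in the fourth regime, with $\cC$ empty. The equations for several intervals
need not close, but they close away from the points where two interval ends
meet. This is enough for an approximate form of the duality with annihilating
walks, whose exact form for coalescence is used in \cite{bA,TZ,GPTZ}.

For $y-x\geq k$ one has, configuration by configuration,
\begin{equation}\label{edge}
\cL v_{(x,y]}=\sum_jp_j\big[v_{(x-j,y]}+v_{(x,y-j]}-2v_{(x,y]}\big].
\end{equation}
Indeed, only windows that straddle an end contribute. Consider the left end, and
let $\omega$ be the set of particles in $[x-k+2,x+k-1]$. If $(x+k-1,y]$ contains
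a particle, or if $\omega$ is empty, then both the contribution of these windows
and $\sum_jp_j[v_{(x-j,y]}-v_{(x,y]}]$ vanish. Otherwise $v_{(x-j,y]}$ is the
indicator of $r(\omega)+j\leq x$. The contribution is then $\cL1_{\{r\leq x\}}$
evaluated on the cluster $\omega$, which by (B) has the stated form. The right
end is similar.

Let $Q(\mathbf x;t)$ be the probability that
$(x_1,x_2],\dots,(x_{2n-1},x_{2n}]$ are all empty. Suppose successive $x_i$ are at
least $k$ apart. Then no window meets two intervals, and \eqref{edge} gives
$\partial_tQ=\mathcal AQ$. Here $\mathcal A$ generates $2n$ independent walkers,
each jumping by $-j$ at rate $p_j$.

Let $\mathbf Y_t$ be these walkers, started at $\mathbf x$, with two neighbors
deleted as soon as their distance falls below $k$. Until then their order is
preserved, because jumps are shorter than $k$. A deletion changes the union of
the intervals by fewer than $k$ sites, so it changes $Q(\,\cdot\,;t)$ by at most
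$k\rho(t)$. Apply Dynkin's formula to $Q(\mathbf Y_\tau;t-\tau)$. With deletion
times $\tau_i$, and $Q=1$ when no walker is left, it gives
\begin{equation}\label{dual}
\big|Q(\mathbf x;t)-\Ex\,Q(\mathbf Y_t;0)\big|
\leq k\,\Ex\sum_{\tau_i\leq t}\rho(t-\tau_i).
\end{equation}

Take $x_i=\lfloor y_i\sqrt t\rfloor$ with fixed $y_1<\dots<y_{2n}$. The common
drift of the walkers is irrelevant, since $Q$ is translation invariant. By
Donsker's theorem, the rescaled walkers and their deletion times converge to
annihilating Brownian motions with diffusion constant $D$. This uses that two
Brownian paths cross immediately after meeting, and that two collisions almost
surely do not coincide.

Almost surely no collision occurs exactly at rescaled time $1$. So the right side
of \eqref{dual}, which has at most $n$ terms, tends to zero by \eqref{univ}. If
walkers survive, then $Q(\mathbf Y_t;0)\leq E_{Y_2-Y_1}(0)$, where $Y_1,Y_2$ are
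the first two survivors. This tends to zero in probability. Hence
$Q(\mathbf x;t)$ tends to the probability that all the Brownian motions have
annihilated by time $1$.

Tribe and Zaboronski \cite{TZ} showed that this probability is the Pfaffian of
the pairwise meeting probabilities. They also showed that it is the probability
that the intervals are empty for coalescing Brownian motions started from every
point. The mean number of particles in a rescaled interval converges as well, by
\eqref{univ}, to that of the Brownian system. For a simple limiting point process,
convergence of these means and of the probabilities that finite unions of
intervals are empty implies convergence in law \cite{Ka}.

\begin{result}
In the fourth regime with no trapped spacing,
\begin{equation}\label{pf}
\lim_{t\to\infty}Q\big(\lfloor\mathbf y\sqrt t\rfloor;t\big)
=\operatorname{Pf}\Big[\operatorname{erfc}\frac{y_j-y_i}{\sqrt{8D}}
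\Big]_{1\leq i<j\leq2n}.
\end{equation}
The particle positions at time $t$, divided by $\sqrt t$, converge in law to the
positions at time $1$ of coalescing Brownian motions with diffusion constant $D$
started from every point.
\end{result}

\section{Models with three-site interaction}
As in \cite{KAA}, label the states of a window by the binary number they spell,
with $\bullet=1$. Thus $1=\circ\circ\bullet$, $2=\circ\bullet\circ$,
$3=\circ\bullet\bullet$, and so on. Several upper indices denote a sum, for
instance $\lambda_5^{23}=\lambda_5^2+\lambda_5^3$. Besides $\lambda_i^0=0$,
equations \eqref{B} and \eqref{C} give the $C_3=15$ conditions
\begin{gather}
\lambda_4^1=\lambda_5^1=\lambda_6^1=\lambda_7^1,\qquad
\lambda_1^4=\lambda_3^4=\lambda_5^4=\lambda_7^4,\nonumber\\
\lambda_5^{23}=\lambda_4^{23},\qquad\lambda_5^{26}=\lambda_1^{26},\qquad
\lambda_7^{23}=\lambda_6^{23},\qquad\lambda_7^{26}=\lambda_3^{26},\nonumber\\
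\lambda_3^{4567}=\lambda_2^{4567},\qquad
\lambda_6^{1357}=\lambda_2^{1357},\nonumber\\
\lambda_3^1+\lambda_6^{23}=\lambda_2^1+\lambda_4^{23},\qquad
\lambda_6^4+\lambda_3^{26}=\lambda_2^4+\lambda_1^{26},\nonumber\\
\lambda_7^5+\lambda_2^{145}=\lambda_3^{15}+\lambda_6^{45}.\label{three}
\end{gather}
On a ring, \eqref{D} adds $\lambda_7^2=\lambda_5^2$. These sixteen equalities
replace the twenty-one of \cite{KAA}, and the seven creation rates are free.

The model of \cite{HH} has hopping and coalescence at rate $D$ in each direction,
together with $\bullet\circ\bullet\to\bullet\bullet\bullet$. It belongs to the
fourth regime, and $M(1,2)=M(2,3)=2D$, so no spacing is trapped. Equation
\eqref{univ} proves that its density amplitude is independent of the production
rate, as argued there. Equation \eqref{pf} extends this to the whole limiting
point process.

Trapping gives a different behavior. Take
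\begin{equation}\label{ex}
\lambda_2^1=\lambda_2^4=\lambda_3^1=\lambda_6^4=\lambda_3^7=\lambda_6^7=1,
\qquad\lambda_5^7=\mu,
\end{equation}
with all other rates zero. An isolated particle hops with $D=1$, a longer block
grows or shrinks at its ends, and single holes are filled at the extra rate
$\mu$. The conditions \eqref{three} hold, and so does $\lambda_7^2=\lambda_5^2$.

This model is outside the class of \cite{KAA}, however its reactions are assigned
to windows. Its full lattice is frozen, so all $\lambda_7^j$ vanish. The
conditions of \cite{KAA} would then force
$\lambda_2^1=\lambda_4^1=\lambda_4^2=0$, and an isolated particle could not hop
to the right.

From \eqref{M0}, the first row of $M$ vanishes, and the second is
\[
M(2,1)=2+2\mu,\qquad M(2,2)=-4-\mu,\qquad M(2,3)=2 .
\]
For $m\geq3$, equation \eqref{bulk} holds with $c_{\pm1}=2$. So $\cC=\{1\}$. For
$\phi=1$, the bounded solution of $M\Phi=0$ with $\Phi(1)=1$ is
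$\Phi(m)=(2+2\mu)/(2+\mu)$ for $m\geq2$. The escape probability is
$1-\rho(\infty)$, by \eqref{sol}. Equation \eqref{hopping} then gives
\begin{align}
\rho(\infty)&=\rho(0)+\frac{\mu}{2+\mu}\,\big[\rho(0)-\rho_1(0)\big],\\
\rho(t)&=\rho(\infty)-\frac{\mu}{2+\mu}\,\frac{1-\rho(\infty)}{\sqrt{2\pi t}}
+o(t^{-1/2}).
\end{align}
So the density approaches a nonzero limit that remembers the initial state. For
$\mu>0$, and any initial state other than the full lattice, it does so from below
as $t^{-1/2}$. The amplitude varies continuously with the same rate $\mu$ that is
irrelevant in the model of \cite{HH}.

\end{document}
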